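\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\begin{document}

\title{An Expander McDiarmid Bound and its Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when arbitrary Lipschitz functions of samples taken along an
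expander walk concentrate like functions of independent samples. Suppose that
each step of a walk on a $\lambda$-expander is observed through a channel whose
Shannon capacity is less than
$h(\lambda)=2\sqrt{1-\lambda^2}\,\artanh\sqrt{1-\lambda^2}$. We prove that the
observations satisfy McDiarmid's inequality, for scalar and for matrix-valued
functions, with a constant independent of the size of the graph. The threshold is
exact on Ramanujan graphs of logarithmic girth: just above it, the constant can be
as large as the mixing time. The proof combines a sharp $L_p$ decay estimate for
expanders with a drift inequality for the observer's posterior distribution. It
also gives a martingale decomposition, valid in every normed space, that loses no
factor of the mixing time.
\end{abstract}

\section{Introduction}

McDiarmid's inequality \cite{mcdiarmid} is the standard way to show that a
complicated function of independent samples stays close to its mean. Say that a
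function $F$ of $k$ arguments, with values in a normed space, has
\emph{differences} $c_1,\ldots,c_k$ if changing its $t$-th argument moves it by at
most $c_t$. If $F$ is real-valued and $y=(y_1,\ldots,y_k)$ has independent
coordinates, then
\begin{equation}\label{eq:mcdiarmid}
\Pr\big[F(y)-\E F(y)\ge s\big]\le \exp\Big(-2s^2\Big/\sum_t c_t^2\Big).
\end{equation}
For functions with values in the $d\times d$ Hermitian matrices, the largest
eigenvalue obeys a bound of the same form with an extra factor of $d$
\cite{tropp}. When $F$ is a sum, these are the scalar and matrix Chernoff bounds.

For sums, independence can be traded for a spectral gap. Let $v_1,\ldots,v_k$ be a
stationary random walk on a $\lambda$-expander with $n$ vertices, and let $f$ be a
mean zero Hermitian matrix-valued function on the vertices with $\|f\|\le1$. Then
\begin{equation}\label{eq:glss}
\Pr\Big[\lambda_{\max}\Big(\sum_{t=1}^k f(v_t)\Big)\ge \eps k\Big]\le
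d\cdot\exp\big(-\Omega((1-\lambda)\eps^2k)\big).
\end{equation}
This is due to Gillman \cite{gillman} for $d=1$, and to Garg, Lee, Song and
Srivastava \cite{glss} in general; see \cite{nrr,rao} for other vector-valued
sums. The important feature of \eqref{eq:glss} is that $n$ does not appear in it.

The known extensions of \eqref{eq:mcdiarmid} to Markov chains lack this feature.
The coupling method of Marton \cite{marton}, in the form given by Paulin
\cite{paulin}, divides the exponent by the mixing time, which is $\Theta(\log n)$
on an expander of bounded degree. Kontorovich's bound for hidden Markov chains
\cite{kontorovich} uses the contraction coefficients of the hidden chain. Dedecker
and Gou\"ezel \cite{dg} prove the inequality for every geometrically ergodic chain,
with a constant that depends on the chain. Even for sums, the reduction to
martingales that \cite{glss} gives for general norms loses a logarithm of $n$. This
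loss is serious, because in derandomization $k$ is often of order $\log n$, and
then a bound of $\exp(-\eps^2k/\log n)$ does not tend to zero.

We show that whether the loss is real depends on one number: the amount of
information per step that the function receives about the walk.

\subsection{An Expander McDiarmid Bound}

Fix a channel $W$ with finite input alphabet $\cX$ and finite output alphabet
$\cY$, and let $\capa(W)$ be its Shannon capacity in nats. Given labelings
$f_t:V\to\cX$ of the vertices, the \emph{observations} $y_1,y_2,\ldots$ of a walk
$v_1,v_2,\ldots$ are obtained by passing each $f_t(v_t)$ through an independent copy
of $W$. The basic example is the noiseless channel on $q$ symbols, for which
$y_t=f_t(v_t)$ and $\capa(W)=\log q$. For $0<\lambda<1$ define
\[
h(\lambda)=2\sqrt{1-\lambda^2}\;\artanh\sqrt{1-\lambda^2}.
\]

\begin{theorem}\label{thm:main}
Suppose that $\capa(W)<h(\lambda)$. There is a constant $A=A(\lambda,W)$ with the
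following property. Let $y=(y_1,\ldots,y_k)$ be the observations of a stationary
walk on any $\lambda$-expander, under any labelings. Let $F$ map $\cY^k$ to the
$d\times d$ Hermitian matrices, with differences $c_1,\ldots,c_k$ in the spectral
norm. Then for all $s>0$,
\[
\Pr\Big[\lambda_{\max}\big(F(y)-\E F(y)\big)\ge s\Big]\le
d\cdot\exp\Big(-\frac{s^2}{A\sum_t c_t^2}\Big).
\]
\end{theorem}

No structure is required of $F$. It may be the edit distance from $y$ to a fixed
string, the Hamming distance from $y$ to an arbitrary set, or the Hermitian part of
a product of unitaries $U_1(y_1)\cdots U_k(y_k)$. Previous work on nonlinear tests
of expander walks, such as \cite{cpt,gv}, compares the \emph{mean} of special
classes of tests with their mean under independent sampling.

The function $h$ comes from random walks on groups. Gou\"ezel, Math\'eus and
Maucourant \cite{gmm} proved that a symmetric walk with spectral radius $\lambda$
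has asymptotic entropy at least $h(\lambda)$, and equality holds on regular trees.
Our second theorem shows that the same quantity is the true threshold here. Write
$\lambda_D=2\sqrt{D-1}/D$, so that $h(\lambda_D)=\frac{D-2}{D}\log(D-1)$.

\begin{theorem}\label{thm:lower}
Let $D\ge3$ and $R>h(\lambda_D)$. There is an erasure channel $W$ with
$\capa(W)<R$ for which the following holds. For every $a>0$, every sufficiently
large $n$, and every $D$-regular graph with $n$ vertices and girth at least
$a\log n$, there are $k=\Theta(\log n)$, labelings $f_1,\ldots,f_k$, and a function
$F:\cY^k\to\R$ with differences $1,\ldots,1$, such that
\[
\Var F(y)=\Omega(k^2).
\]
The same holds when $W$ is the noiseless channel on $q>D$ symbols. The implied
constants depend only on $D$, $a$ and $W$.
\end{theorem}

A bound of the form in Theorem~\ref{thm:main} gives $\Var F(y)\le 2Ak$, so in these
examples $A=\Omega(\log n)$. For every prime $D-1\equiv1\pmod4$ there are
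arbitrarily large $D$-regular $\lambda_D$-expanders of logarithmic girth
\cite{lps}. For these values of $\lambda$, therefore, $h(\lambda)$ cannot be
replaced by any larger number. In the noiseless case the two theorems read as
follows.

\begin{corollary}\label{cor:labels}
For labelings with $q$ symbols, McDiarmid's inequality holds on all
$\lambda$-expanders with a constant independent of $n$ if $q<e^{h(\lambda)}$. On the
non-bipartite $D$-regular Ramanujan graphs of \cite{lps}, it holds if
$q<(D-1)^{1-2/D}=D-O(\log D)$, and it fails if $q>D$.
\end{corollary}

For example, Boolean labels are covered whenever $\lambda\le0.83$.

We should be plain about the scope of these results. They complement \cite{glss}
and fall short of superseding it: \eqref{eq:glss} allows $f$ to take any number of
values, and Theorem~\ref{thm:lower} shows that no inequality for general Lipschitz
functions can do so. They also leave open two larger problems in this area. One is
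the construction of samplers that are optimal in both randomness and sample count
(see \cite{xz}). The other is whether a scalar log-Sobolev inequality implies
subgaussian matrix concentration (compare \cite{gks}).

\subsubsection*{Techniques}

The usual proof of \eqref{eq:mcdiarmid} reveals the samples one at a time and bounds
the change in the conditional mean of $F$. If one reveals the vertices of a walk,
then the conditional law of the current position is a point mass, and it takes
about $\log n$ steps to be forgotten. This is where the mixing time enters.

We reveal only the observations. What must now be forgotten is the observer's
posterior distribution for the next vertex, which is called the \emph{filter}. Two
effects compete. Each observation sharpens the filter by at most $\capa(W)$ nats on
average. Each step of the walk blurs it, at a rate of about $h(\lambda)$ or more as
long as it is far from uniform. If the second effect is the stronger, the filter
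should keep returning to distributions that mix in a bounded number of steps. This
kind of accounting is familiar from the recycling of random bits \cite{nz} and from
data rate theorems in control \cite{tm}. Entropy rates also govern the detection of
a hidden walk \cite{al} and cutoff on Ramanujan graphs \cite{ozawa}.

A subgaussian bound needs these returns to have exponential tails, so we measure
the filter in $L_p$ for some $p$ slightly larger than $1$. Interpolating between
$L_1$ and $L_2$ would give the threshold $2\log(1/\lambda)$, which for small
$\lambda$ is off by a factor of about four in the number of labels. To reach
$h(\lambda)$ we prove the following estimate, which uses both positivity and
reversibility. Write $\lambda=1/\cosh\alpha$ with $\alpha>0$, and set
\[
\rho_p=\frac{\cosh((2/p-1)\alpha)}{\cosh\alpha}\qquad(1<p\le2).
\]

\begin{theorem}[$L_p$ decay on expanders]\label{thm:decay}
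Let $P$ be the transition matrix of a $\lambda$-expander, let $1<p\le2$, and let
$\rho_p<\rho<1$. For every $g:V\to[0,\infty)$ and every integer $\ell\ge0$,
\[
\|P^\ell g\|_p\le B\big(\rho^\ell\|g\|_p+\|g\|_1\big),
\qquad\text{where } B=\frac{1}{\lambda(1-\rho)(\rho-\rho_p)}.
\]
\end{theorem}

Its first step, symmetrization over edges followed by convexity, is an $L_p$ version
of the entropy argument of Ledrappier \cite{ledrappier} and \cite{gmm}. We prove the
theorem in Section~\ref{sec:drift} and deduce from it a drift inequality for the
filter.

Above the threshold the observer can track the walk. For random labelings the
possible observation sequences then behave like an error correcting code, and the
distance to a suitable part of this code is a Lipschitz function that does not
concentrate. Section~\ref{sec:lower} carries this out.

\subsection{Martingale Decomposition without the Mixing Time}

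Theorem~\ref{thm:main} follows from a structural statement that has nothing to do
with matrices. Let the walk and its observations continue for all time, with
arbitrary labelings after time $k$, and let $\cF_t$ be the $\sigma$-field generated
by $y_1,\ldots,y_t$.

\begin{theorem}\label{thm:martingale}
Suppose that $\capa(W)<h(\lambda)$. There are an integer $\ell\ge1$ and a constant
$C\ge1$, depending only on $\lambda$ and $W$, such that for every
$\lambda$-expander and all labelings there are stopping times
$0=\tau_0<\tau_1<\cdots$ for $(\cF_t)$, all multiples of $\ell$, with the following
properties.
\begin{enumerate}
\item For all integers $i\ge1$ and $m\ge0$,
$\Pr[\tau_i-\tau_{i-1}>m\ell\mid\cF_{\tau_{i-1}}]\le2^{-m}$.
\item Let $F$ map $\cY^k$ to any normed space, with differences $c_1,\ldots,c_k$.
Then $F(y)-\E F(y)=\sum_{i=1}^kZ_i$, where $(Z_i)$ is a martingale difference
sequence for $(\cF_{\tau_i})$ and
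\[
\|Z_i\|\le C\sum_{\tau_{i-1}<t\le\tau_i}b_t,
\qquad b_t=\sum_{s=1}^k2^{-|s-t|/(8\ell)}c_s .
\]
\end{enumerate}
\end{theorem}

When all the $c_t$ equal $1$, each increment is at most a constant times the length
of its block, and the block lengths have exponential tails. The device of running
the martingale along return times, and of comparing with a stationary continuation
at those times, is taken from Dedecker and Gou\"ezel \cite{dg}. They use the returns
of the chain to a small set. We use the returns of the filter to a ball in $L_p$,
which is what makes the constants independent of the graph. The proof is in
Section~\ref{sec:martingale}.

\section{Preliminaries}

Logarithms are natural, and $[k]=\{1,\ldots,k\}$. Graphs are regular and
undirected, with vertex set $V$ of size $n$ and transition matrix $P$. A stationary
walk starts at a uniformly random vertex.

\subsection{Linear Algebra}

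\noindent{\bf Norms and expansion.} For functions on $V$, the mean $\E g$, the inner
product $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_p$ refer to the uniform
probability measure. A \emph{density} is a function $g\ge0$ with $\E g=1$. Let $J$
be the operator $g\mapsto\E g$. The graph is a \emph{$\lambda$-expander} if
$\|P-J\|_{2\to2}\le\lambda$. The operator $P^j-J$ then has norm at most $\lambda^j$
on $L_2$ and at most $2$ on $L_1$. By the Riesz--Thorin theorem, every density $g$
satisfies
\begin{equation}\label{eq:rt}
\|P^jg-1\|_1\le\|(P^j-J)g\|_p\le2\lambda^{(2-2/p)j}\|g\|_p
\qquad(1<p\le2,\ j\ge0).
\end{equation}

\noindent{\bf The trace exponential.} For Hermitian $X$ and $Z$, the Golden--Thompson
inequality states that $\tr e^{X+Z}\le\tr(e^Xe^Z)$. Since
$\|e^Z-I-Z\|\le\|Z\|^2e^{\|Z\|}$, we have
\begin{equation}\label{eq:gt}
\tr e^{X+Z}\le\big(1+\|Z\|^2e^{\|Z\|}\big)\tr e^X+\tr(e^XZ),
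\qquad |\tr(e^XZ)|\le\|Z\|\tr e^X .
\end{equation}

\subsection{Information Theory}

\noindent{\bf Capacity.} There is a distribution $Q$ on $\cY$ with
$\max_x\mathrm{KL}(W(\cdot|x)\,\|\,Q)=\capa(W)$ \cite[Theorem 4.5.1]{gallager}.
Symbols outside the support of $Q$ never occur, and we discard them. Put
\[
M_p=\max_{x\in\cX}\sum_{w\in\cY}W(w|x)^p\,Q(w)^{1-p}.
\]
Each of these finitely many sums equals $1$ at $p=1$, and its derivative there is
the corresponding divergence. Hence
\begin{equation}\label{eq:Mp}
\log M_p=(p-1)\capa(W)+o(p-1)\qquad\text{as }p\downarrow1.
\end{equation}
Let $K_{t,w}(v)=\Pr[y_t=w\mid v_t=v]$. We also write $K_{t,w}$ for multiplication by
this function. The only property of the labelings that we use is
\begin{equation}\label{eq:K}
\sum_{w\in\cY}K_{t,w}(v)^p\,Q(w)^{1-p}\le M_p\qquad\text{for all $t$ and $v$}.
\end{equation}
By convexity, \eqref{eq:K} also holds if the labels are randomized independently at
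each step.

\medskip
\noindent{\bf The filter.} Let $g_t$ be the conditional density of $v_{t+1}$ given
$\cF_t$, so that $g_0=1$. For a word $w=(w_1,\ldots,w_\ell)\in\cY^\ell$ let
\[
T_{t,w}=PK_{t+\ell,w_\ell}\cdots PK_{t+1,w_1}.
\]
By Bayes' rule and the symmetry of $P$, given $\cF_t$ the next $\ell$ observations
spell $w$ with probability $\|T_{t,w}g_t\|_1$, and in that event
$g_{t+\ell}=T_{t,w}g_t/\|T_{t,w}g_t\|_1$. Therefore
\begin{equation}\label{eq:filter}
\E\big[\|g_{t+\ell}\|_p\mid\cF_t\big]=\sum_{w\in\cY^\ell}\|T_{t,w}g_t\|_p .
\end{equation}

\section{A Drift Inequality for the Filter}\label{sec:drift}

We bound the right side of \eqref{eq:filter} in two stages. The first measures how
much the walk blurs a density, and the second how much the observations can sharpen
it.

\subsection{Decay of $L_p$ norms}

\begin{lemma}\label{lem:onestep}
For a $\lambda$-expander, $1<p\le2$ and $g\ge0$,
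\[
\langle g^{p-1},Pg\rangle\le\rho_p\|g\|_p^p+\lambda^{-1}\|g\|_1^p .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $g>0$. Let $u=g^{p/2}$ and $\sigma=2/p-1$. Let
$(v,v')$ be a uniformly random oriented edge, and put $z=\log(u(v')/u(v))$. We have
$g(v)^{p-1}g(v')=u(v)u(v')e^{\sigma z}$. Reversing the edge changes the sign of $z$,
so
\[
\langle g^{p-1},Pg\rangle=\E\big[u(v)u(v')\cosh(\sigma z)\big].
\]
Lemma~\ref{lem:tangent} gives numbers $a_0\in[0,1/\lambda]$ and $a_1\ge0$ with
$a_0\lambda+a_1=\rho_p$ such that $\cosh(\sigma z)\le a_0+a_1\cosh z$ for all real
$z$. Moreover,
\[
\E[u(v)u(v')\cosh z]=\E\Big[\frac{u(v)^2+u(v')^2}{2}\Big]=\|u\|_2^2,
\qquad
\E[u(v)u(v')]\le\lambda\|u\|_2^2+(\E u)^2 .
\]
Hence $\langle g^{p-1},Pg\rangle\le\rho_p\|u\|_2^2+\lambda^{-1}(\E u)^2$. Finally
$\|u\|_2^2=\|g\|_p^p$, and $\E u\le\|g\|_1^{p/2}$ because $p/2\le1$.
\end{proof}

The lemma bounds a form, and it cannot be iterated directly. Positivity lets us
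apply it to a weighted sum of all the iterates at once.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
We may assume that $g\ne0$. Let $\psi=\sum_{j=0}^{\ell}\rho^{-j}P^jg$. Then
$P\psi\ge\rho(\psi-g)$ pointwise, so
\[
\rho\|\psi\|_p^p-\rho\|\psi\|_p^{p-1}\|g\|_p
\le\langle\psi^{p-1},P\psi\rangle
\le\rho_p\|\psi\|_p^p+\lambda^{-1}\|\psi\|_p^{p-1}\|\psi\|_1 .
\]
Here the first step uses H\"older's inequality, and the second uses
Lemma~\ref{lem:onestep} and $\|\psi\|_1\le\|\psi\|_p$. Dividing by
$\|\psi\|_p^{p-1}$ gives
\[
(\rho-\rho_p)\|\psi\|_p\le\|g\|_p+\lambda^{-1}\|\psi\|_1
\le\|g\|_p+\frac{\rho^{-\ell}}{\lambda(1-\rho)}\|g\|_1 .
\]
The theorem follows because $0\le P^\ell g\le\rho^\ell\psi$.
\end{proof}

\subsection{The effect of the observations}

\begin{lemma}\label{lem:observe}
For every $g\ge0$, $p>1$, $t\ge0$ and $\ell\ge1$,
\[
\sum_{w\in\cY^\ell}\|T_{t,w}g\|_p\le M_p^{\ell/p}\,\|P^\ell g\|_p .
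\]
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_{\ell+1}$ be a stationary walk, and let $\E_v$ denote expectation
given $u_{\ell+1}=v$. Then $P^\ell g(v)=\E_v[g(u_1)]$ and
\[
T_{t,w}g(v)=\E_v\Big[g(u_1)\prod_{i=1}^\ell K_{t+i,w_i}(u_i)\Big].
\]
By H\"older's inequality with weight $g(u_1)$,
\[
\big(T_{t,w}g(v)\big)^p\le\big(P^\ell g(v)\big)^{p-1}\,
\E_v\Big[g(u_1)\prod_{i=1}^\ell K_{t+i,w_i}(u_i)^p\Big].
\]
Write $Q(w)=\prod_iQ(w_i)$. Multiply by $Q(w)^{1-p}$, sum over $w$ using
\eqref{eq:K}, and average over $v$. This gives
\[
\sum_wQ(w)^{1-p}\|T_{t,w}g\|_p^p\le M_p^\ell\,\|P^\ell g\|_p^p .
\]
By Jensen's inequality for the distribution $Q$, the left side is at least
$\big(\sum_w\|T_{t,w}g\|_p\big)^p$.
\end{proof}

\begin{theorem}[Drift inequality]\label{thm:drift}
Suppose that $\capa(W)<h(\lambda)$. There are $p\in(1,2]$, an integer $\ell\ge1$ and
$L\ge1$, depending only on $\lambda$ and $W$, such that
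$\lambda^{2-2/p}\le2^{-1/(8\ell)}$ and, for all $t\ge0$,
\[
\E\big[\|g_{t+\ell}\|_p\mid\cF_t\big]\le\tfrac14\big(\|g_t\|_p+L\big).
\]
\end{theorem}

\begin{proof}
Since $\sqrt{1-\lambda^2}=\tanh\alpha$, we have $h(\lambda)=2\alpha\tanh\alpha$.
Differentiating the definition of $\rho_p$ at $p=1$ gives
$\log\rho_p=-(p-1)h(\lambda)+o(p-1)$. Together with \eqref{eq:Mp}, this shows that
$M_p^{1/p}\rho_p<1$ for some $p\in(1,2]$. Fix such a $p$, and fix
$\rho\in(\rho_p,1)$ with $M_p^{1/p}\rho<1$. By \eqref{eq:filter},
Lemma~\ref{lem:observe} and Theorem~\ref{thm:decay},
\[
\E\big[\|g_{t+\ell}\|_p\mid\cF_t\big]\le
B\big(M_p^{1/p}\rho\big)^\ell\|g_t\|_p+BM_p^{\ell/p}.
\]
Take $\ell$ so large that $B(M_p^{1/p}\rho)^\ell\le1/4$ and
$\lambda^{2-2/p}\le2^{-1/(8\ell)}$, and let $L=\max\{1,4BM_p^{\ell/p}\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove the theorem in the following stronger form. We use
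Theorem~\ref{thm:martingale}, which is proved in the next section.

\begin{theorem}\label{thm:mgf}
In the setting of Theorem~\ref{thm:main} there is $A_0=A_0(\lambda,W)$ such that
\[
\E\tr\exp\big(F(y)-\E F(y)\big)\le d\cdot\exp\Big(A_0\sum_tc_t^2\Big).
\]
\end{theorem}

Applying this to $\theta F$ with $\theta=s/(2A_0\sum_tc_t^2)$, and using Markov's
inequality, gives Theorem~\ref{thm:main} with $A=4A_0$.

\begin{proof}
Take $\ell$, $C$, $\tau_i$, $Z_i$ and $b_t$ from Theorem~\ref{thm:martingale}. We
will find $\kappa$, depending only on $\ell$ and $C$, such that
\begin{equation}\label{eq:super}
\tr\exp(Z_1+\cdots+Z_i)\cdot\exp\Big(-\kappa\sum_{t=1}^{\tau_i}b_t^2\Big)
\end{equation}
is a supermartingale for $(\cF_{\tau_i})$. This suffices. Indeed, its initial value
is $d$, and by Young's convolution inequality
\[
\sum_{t\ge1}b_t^2\le\Big(\sum_{j\in\mathbb Z}2^{-|j|/(8\ell)}\Big)^2\sum_tc_t^2
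\le(25\ell)^2\sum_tc_t^2 .
\]

Fix $i$, and condition on $\cF_{\tau_{i-1}}$ for the rest of the proof. Then
$X=Z_1+\cdots+Z_{i-1}$ and $\beta=b_{\tau_{i-1}+1}$ are constants. Put
\[
Z=Z_i,\qquad N=\frac{\tau_i-\tau_{i-1}}{\ell},\qquad
U=\sum_{\tau_{i-1}<t\le\tau_i}b_t^2,\qquad \kappa_0=2C^2\ell .
\]
We have
\begin{equation}\label{eq:blocks}
\beta^2\le U\le\ell N2^{N/4}\beta^2,\qquad
\|Z\|^2\le C^2\ell NU,\qquad
\|Z\|\le N/8+\kappa_0U .
\end{equation}
The first of these holds because $b_{t+1}\le2^{1/(8\ell)}b_t$, the second by the
Cauchy--Schwarz inequality, and the third by the second and the AM--GM inequality.
Since $\Pr[N=m]\le2^{1-m}$ and $2^{1/4}e^{1/8}<2$, there is $C_1=C_1(\ell,C)$ with
\begin{equation}\label{eq:C1}
C^2\ell^2\,\E\big[N^22^{N/4}e^{N/8}\big]\le C_1 .
\end{equation}

Let $\kappa\ge\kappa_0$, and let $\zeta=\tr(e^XZ)/\tr e^X$, so that $\E\zeta=0$ and
$|\zeta|\le\|Z\|$. By \eqref{eq:gt},
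\[
\frac{\E\big[e^{-\kappa U}\tr e^{X+Z}\big]}{\tr e^X}\le
\E\big[e^{-\kappa U}\big]+\E\big[\zeta e^{-\kappa U}\big]
+\E\big[\|Z\|^2e^{\|Z\|-\kappa U}\big].
\]
The first term is at most $e^{-\kappa\beta^2}$. For the second, note that
\[
0\le e^{-\kappa\beta^2}-e^{-\kappa U}\le e^{-\kappa\beta^2}\min\{1,\kappa U\}
\le e^{-\kappa\beta^2}\sqrt{\kappa U}.
\]
Using $\E\zeta=0$ and then \eqref{eq:blocks} and \eqref{eq:C1}, we get
\[
\E\big[\zeta e^{-\kappa U}\big]
=\E\big[\zeta\,(e^{-\kappa U}-e^{-\kappa\beta^2})\big]
\le e^{-\kappa\beta^2}\sqrt\kappa\;\E\big[\|Z\|\sqrt U\big]
\le e^{-\kappa\beta^2}\sqrt\kappa\,C_1\beta^2 .
\]
For the third term, \eqref{eq:blocks} gives
$\|Z\|-\kappa U\le N/8-(\kappa-\kappa_0)\beta^2$, so this term is at most
$e^{-(\kappa-\kappa_0)\beta^2}C_1\beta^2$. The three terms add up to at most
\[
e^{-(\kappa-\kappa_0)\beta^2}\big(1+C_1(\sqrt\kappa+1)\beta^2\big).
\]
This is at most $1$ once $\kappa\ge\kappa_0+C_1(\sqrt\kappa+1)$. For such a $\kappa$
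the sequence \eqref{eq:super} is a supermartingale.
\end{proof}

\begin{remark}
Well below the threshold the constant is absolute. If $|\cY|=q$, then
\[
\sum_{w\in\cY}\|PK_{t,w}g\|_2\le1+\lambda\sum_{w\in\cY}\|K_{t,w}g\|_2
\le1+\lambda\sqrt q\,\|g\|_2
\]
for every density $g$. So if $\lambda^2q\le1/16$, the conclusion of
Theorem~\ref{thm:drift} holds with $p=2$, $\ell=1$ and $L=4$, and $A$ depends on
nothing else.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns deviations from the mean under the walk. If
$|\cY|=q$, this mean is within $\frac12\lambda\sqrt{q-1}\sum_tc_t$ of the mean under
independent sampling. To see this, replace $y_1,y_2,\ldots$ by independent samples
one after another. The $t$-th replacement changes the mean by at most
\[
\frac{c_t}{2}\sum_w\|PK_{t,w}-\E K_{t,w}\|_1
\le\frac{c_t\lambda}{2}\sum_w\sqrt{\E K_{t,w}\,(1-\E K_{t,w})}
\le\frac{c_t\lambda}{2}\sqrt{q-1}.
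\]
\end{remark}

\begin{remark}
The theorem has content for every $\lambda<1$. Given $f:V\to[-1,1]$, let
$y_t\in\{\pm1\}$ have conditional mean $\delta f(v_t)$. This is a randomized label
passed through a binary symmetric channel, whose capacity is below $h(\lambda)$ for
small $\delta$. Since $\delta\sum_tf(v_t)$ is the conditional mean of $\sum_ty_t$
given the walk, Theorem~\ref{thm:mgf} and Jensen's inequality recover Gillman's
bound, apart from its dependence on $\lambda$.
\end{remark}

\section{Proof of Theorem~\ref{thm:martingale}}\label{sec:martingale}

\begin{proof}
Take $p$, $\ell$ and $L$ from Theorem~\ref{thm:drift}. Call a time $t$ \emph{good}
if it is a multiple of $\ell$ and $\|g_t\|_p\le L$. Time $0$ is good. Let
$0=\tau_0<\tau_1<\cdots$ be the good times.

\medskip
\noindent\emph{Part 1.} Condition on $\cF_{\tau_{i-1}}$. Put
$N=(\tau_i-\tau_{i-1})/\ell$ and $G_m=\|g_{\tau_{i-1}+m\ell}\|_p$. The drift
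inequality gives $\E G_1\le L/2$. For $m\ge1$ we have $G_m>L$ on the event
$\{N>m\}$, so it also gives
\[
\E\big[G_{m+1}\mathbf 1_{N>m}\big]\le\tfrac12\E\big[G_m\mathbf 1_{N>m}\big]
\le\tfrac12\E\big[G_m\mathbf 1_{N>m-1}\big].
\]
Hence $L\,\Pr[N>m]\le\E[G_m\mathbf 1_{N>m-1}]\le2^{-m}L$. In particular every
$\tau_i$ is finite almost surely.

\medskip
\noindent\emph{Part 2.} Set $c_t=0$ for $t>k$. Let $y'$ be an independent copy of the
observations, and define
\[
F_t=\E[F(y)\mid\cF_t],\qquad
\widetilde F_t=\E\big[F(y_1,\ldots,y_t,y'_{t+1},\ldots,y'_k)\mid\cF_t\big].
\]
For $t\ge k$ both equal $F(y)$. Let $Z_i=F_{\tau_i}-F_{\tau_{i-1}}$. By optional
stopping these are martingale differences, and since $\tau_k\ge k$ the first $k$ of
them add up to $F(y)-\E F(y)$. Directly from the definition,
\begin{equation}\label{eq:tilde}
\|\widetilde F_t-\widetilde F_{t-1}\|\le c_t .
\end{equation}

We next compare $F_t$ with $\widetilde F_t$ for $t<k$. Fix $y_1,\ldots,y_t$ and a
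symbol $*\in\cY$. Replacing the last $k-t$ arguments by $*$ from left to right, we
can write
\[
F(y_1,\ldots,y_t,z_{t+1},\ldots,z_k)=F(y_1,\ldots,y_t,*,\ldots,*)
+\sum_{s=t+1}^k\Delta_s(z_s,\ldots,z_k),
\]
where $\|\Delta_s\|\le c_s$ everywhere. The law of the observations from time $s$
onward is a mixture over the position at time $s$. That position has density
$P^{s-t-1}g_t$ in the definition of $F_t$, and density $1$ in the definition of
$\widetilde F_t$. So at a good time $t$,
\begin{equation}\label{eq:compare}
\|F_t-\widetilde F_t\|\le\sum_{s>t}c_s\|P^{s-t-1}g_t-1\|_1
\le2L\sum_{s>t}2^{-(s-t-1)/(8\ell)}c_s\le2L\,b_{t+1},
\end{equation}
where the second step uses \eqref{eq:rt} and $\lambda^{2-2/p}\le2^{-1/(8\ell)}$. For
$t\ge k$ the left side vanishes. Combining \eqref{eq:tilde} with \eqref{eq:compare}
at both ends of a block,
\[
\|Z_i\|\le\sum_{\tau_{i-1}<t\le\tau_i}c_t+2L\,b_{\tau_{i-1}+1}+2L\,b_{\tau_i+1}.
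\]
Since $c_t\le b_t$ and $b_{\tau_i+1}\le2b_{\tau_i}$, the theorem holds with
$C=1+6L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The proof has two steps. For random labelings, two typical walks with nearly the
same observations must meet often. We then find two events of constant probability
such that a walk in one cannot meet a walk in the other that often.

\medskip
\noindent{\bf The channel.} Let $W$ transmit a symbol of $[q]$ with probability
$\gamma$ and erase it otherwise, so that $\capa(W)=\gamma\log q$. Let
$\nu=(D-2)/D$, and recall that $h(\lambda_D)=\nu\log(D-1)$. We treat the two cases of
the theorem together.
\begin{itemize}
\item In the noiseless case, $\gamma=1$ and $q>D$. Put $H=\log D$.
\item In the erasure case, fix $R'$ with $h(\lambda_D)<R'<R$, let
$\gamma=R'/\log q$, and put
\[
H=(\nu+5\gamma)\log(D-1)+4\gamma+2\gamma\log(1/\gamma).
\]
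As $q\to\infty$ we have $\gamma\to0$ and $H\to h(\lambda_D)$. Fix $q$ so large that
$\gamma\le1/2$ and $H<R'$.
\end{itemize}
In both cases $\gamma\log q>H$. Let $\eta$ be the binary entropy function, and fix
$\eps\in(0,\gamma/2)$ so small that
\[
\delta:=(\gamma-2\eps)\log q-H-\eta(\eps)>0 .
\]
We use four lengths, all of order $\log n$:
\[
M=\Big\lfloor\frac{a\log n}{3}\Big\rfloor,\qquad
m=\Big\lfloor\frac{\nu M}{8}\Big\rfloor,\qquad
r=\lfloor\eps m\rfloor,\qquad
k=\max\Big\{M+1,\Big\lceil\frac{2\log n}{\delta}\Big\rceil\Big\}.
\]

\noindent{\bf Typical pairs.} Given the labelings, the observations are determined by
the walk $u=(u_1,\ldots,u_k)$ and the set $O\subseteq[k]$ of unerased times. For
$S\subseteq[k]$, let $\Lambda(u,S)$ be the sum of $\dist(u_s,u_t)$ over consecutive
elements $s<t$ of $S$. By the triangle inequality, $\Lambda(u,S)$ is monotone in
$S$. In the noiseless case every pair $(u,[k])$ is called \emph{typical}. In the
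erasure case, $(u,O)$ is \emph{typical} if every interval $I\subseteq[k]$ with
$|I|\ge m$ satisfies
\[
(\gamma-\eps)|I|\le|O\cap I|\le2\gamma|I|,\qquad
\Lambda(u,O\cap I)\le(\nu+5\gamma)|I| .
\]
By Hoeffding's inequality and Lemma~\ref{lem:speed}, a random pair fails to be
typical with probability at most $k^2e^{-\Omega(m)}=o(1)$.

\begin{claim}\label{cla:count}
Let $I$ be an interval with $|I|\ge m$, and let $S\subseteq I$ be nonempty. Consider
the restrictions $(u_t)_{t\in S}$ of all typical pairs $(u,O)$ with $S\subseteq O$.
At most $e^{H|I|}$ of these restrictions begin at any given vertex, and at most
$e^{H|I|}$ end at any given vertex.
\end{claim}

\begin{proof}
In the noiseless case there are at most $D^{|I|}$ of them. In the erasure case a
restriction makes at most $2\gamma|I|$ jumps, whose lengths add up to at most
$\min\{1,\nu+5\gamma\}|I|$. Now apply Lemma~\ref{lem:count}.
\end{proof}

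Call a typical pair $(u,O)$ \emph{decodable} if the following holds. Whenever
$(u',O')$ is typical and its observations differ from those of $(u,O)$ in at most $r$
places, every interval of length $m$ in $[k]$ contains a time $t$ with $u_t=u'_t$.

\begin{claim}\label{cla:decode}
There are labelings for which a random pair is decodable with probability $1-o(1)$.
\end{claim}

\begin{proof}
Choose all the labels $f_t(v)$ independently and uniformly from $[q]$. It is enough
to show that each fixed typical pair $(u,O)$ is decodable with probability $1-o(1)$,
uniformly in the pair.

Suppose that $(u',O')$ and an interval $I_0$ of length $m$ violate the definition.
Let $S$ be the set of times in $O$ at which the two observation sequences agree.
Then $S\subseteq O\cap O'$ and $|O\setminus S|\le r$. Let $I\subseteq[k]$ be the
largest interval containing $I_0$ such that $u_t\ne u'_t$ for all $t\in S\cap I$. We
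take a union bound over $I$, $S\cap I$ and $(u'_t)_{t\in S\cap I}$.

Given $I$, there are at most $e^{\eta(\eps)|I|}$ choices of $S\cap I$, because
$r\le\eps|I|$. If $I\ne[k]$, then by maximality some time $t_0\in S$ adjacent to $I$
has $u'_{t_0}=u_{t_0}$. There are at most two choices of $t_0$, so
Claim~\ref{cla:count}, applied to $I\cup\{t_0\}$, leaves at most $2e^{H(|I|+1)}$
choices of $(u'_t)_{t\in S\cap I}$. If $I=[k]$, it leaves at most $ne^{Hk}$ choices.
For each choice, the events $f_t(u'_t)=f_t(u_t)$ for $t\in S\cap I$ are independent,
and they all occur with probability
\[
q^{-|S\cap I|}\le q^{-(\gamma-2\eps)|I|}.
\]
The total probability is at most $2k^2e^He^{-\delta m}+ne^{-\delta k}=o(1)$.
\end{proof}

\noindent{\bf Two separated events.} Mark each vertex independently with probability
$1/M$. The girth exceeds $2M$, so there is a unique geodesic from $u_1$ to $u_{M+1}$.
Its \emph{core} consists of its vertices at distance at least $m$ from both ends. Let
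$\mathcal A$ be the set of walks whose core contains a marked vertex. Let
$\mathcal B$ be the set of walks for which none of $u_1,\ldots,u_{M+1}$ is marked.

\begin{claim}\label{cla:marks}
For large $n$ the marks can be chosen so that $\mathcal A$ and $\mathcal B$ both have
probability at least $c_0=(1-e^{-\nu/4})/5$.
\end{claim}

\begin{proof}
Let $u$ and $u'$ be independent stationary walks. With probability $1-o(1)$, their
first $M+1$ vertices form disjoint sets, and by Lemma~\ref{lem:speed} the geodesic of
$u$ has length at least $\nu M/2$. In that case the core of $u$ has at least
$\nu M/4$ vertices. Over the choice of marks, the events $u\in\mathcal A$ and
$u'\in\mathcal B$ are then independent, with probabilities at least $1-e^{-\nu/4}$ and
$(1-1/M)^{M+1}\ge1/4$. So the average of $\Pr[\mathcal A]\,\Pr[\mathcal B]$ over the
marks is at least $c_0$.
\end{proof}

\begin{claim}\label{cla:separate}
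If $(u,O)$ is decodable with $u\in\mathcal A$, and $(u',O')$ is typical with
$u'\in\mathcal B$, then their observations differ in more than $r$ places.
\end{claim}

\begin{proof}
Otherwise the walks meet at a time $s$ among the first $m$ elements of $[M+1]$, and
at a time $t$ among the last $m$. Follow $u$ until time $s$, then $u'$ until time
$t$, and then $u$ until time $M+1$. This walk and the geodesic from $u_1$ to
$u_{M+1}$ together use at most $2M$ edges, which is less than the girth, so they
span a tree. The walk therefore visits every vertex of the geodesic, including a
marked vertex of the core. Its first and last pieces stay within distance $m-1$ of
the two ends. So $u'$ visits the marked vertex between times $s$ and $t$, which
contradicts $u'\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix labelings and marks as in Claims~\ref{cla:decode} and~\ref{cla:marks}. Let $F(y)$
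be the Hamming distance from $y$ to the set of observation sequences of decodable
pairs whose walk lies in $\mathcal A$. This function has differences $1,\ldots,1$.
We have $\Pr[F=0]\ge c_0-o(1)$, and Claim~\ref{cla:separate} gives
$\Pr[F>r]\ge c_0-o(1)$. Hence
\[
\Var F(y)\ge\Pr[F=0]\cdot\Pr[F>r]\cdot r^2=\Omega(k^2).\qedhere
\]
\end{proof}

\appendix

\section{Elementary Calculations}

\begin{lemma}\label{lem:tangent}
Let $0\le\sigma<1$ and $\lambda=1/\cosh\alpha$ with $\alpha>0$. There are
$a_0\in[0,1/\lambda]$ and $a_1\ge0$ with $a_0\lambda+a_1=\lambda\cosh(\sigma\alpha)$
such that $\cosh(\sigma z)\le a_0+a_1\cosh z$ for all real $z$.
\end{lemma}

\begin{proof}
For $\sigma=0$ take $a_0=1$ and $a_1=0$. Otherwise define $\phi$ on $[1,\infty)$ by
$\phi(\cosh z)=\cosh(\sigma z)$. For $z>0$ we have
$\phi'(\cosh z)=\sigma\sinh(\sigma z)/\sinh z\in(0,1)$. The logarithmic derivative of
this expression is $\sigma\coth(\sigma z)-\coth z$, which is negative because
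$x\coth x$ is increasing for $x>0$. So $\phi$ is concave.

Let $a_0+a_1x$ be its tangent line at $x=1/\lambda$. This line lies above $\phi$, and
$a_0+a_1/\lambda=\cosh(\sigma\alpha)$. Since $0<a_1<1$ and $a_0+a_1\ge\phi(1)=1$, we
get $0\le a_0\le\cosh(\sigma\alpha)\le1/\lambda$.
\end{proof}

\begin{lemma}\label{lem:speed}
Let $u$ be a random walk on a $D$-regular graph with $D\ge3$, and let
$\nu=(D-2)/D$.
\begin{enumerate}
\item If $S$ is a fixed subset of an interval $I$ and $|S|\le2\gamma|I|$, then
$\Pr[\Lambda(u,S)>(\nu+5\gamma)|I|]\le e^{-\gamma^2|I|/2}$.
\item If the girth exceeds $2M$, then
$\Pr[\dist(u_1,u_{M+1})<\nu M/2]\le e^{-\nu^2M/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the walk to the $D$-regular tree. Distances in the graph are at most distances
in the tree, with equality over $M$ steps if the girth exceeds $2M$. The tree
distance from the starting point has the law of the process $X_0=0$,
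$X_{j+1}=|X_j+\xi_{j+1}|$, where the $\xi_j$ are independent signs with mean $\nu$.
Since $X_M\ge\xi_1+\cdots+\xi_M$, Part 2 follows from Hoeffding's inequality.

We also have $X_{j+1}=X_j+\xi_{j+1}+2\cdot\mathbf 1[X_j=0,\ \xi_{j+1}=-1]$. The
expected number of visits to $0$ is $(D-1)/(D-2)\le2$, so
$\E X_j\le\nu j+4/D\le\nu j+2$. Restart the process at each element of $S$. Then
$\Lambda(u,S)$ is dominated by a function of at most $|I|$ independent signs, whose
mean is at most $\nu|I|+2|S|\le(\nu+4\gamma)|I|$. Changing one sign changes this
function by at most $2$, so Part 1 follows from \eqref{eq:mcdiarmid}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\gamma\le1/2$ and $N\le2\gamma j$. In a $D$-regular graph with $D\ge3$, the
number of sequences of vertices $x_0,\ldots,x_N$ with a given $x_0$ and with
$\sum_i\dist(x_{i-1},x_i)\le\min\{1,\nu+5\gamma\}\,j$ is at most
\[
\exp\Big(j\big[(\nu+5\gamma)\log(D-1)+4\gamma+2\gamma\log(1/\gamma)\big]\Big).
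\]
\end{lemma}

\begin{proof}
The number of choices for the $N$ distances is at most
\[
\binom{j+N}{N}\le(1+2\gamma)^{j+N}(2\gamma)^{-N}\le e^{4\gamma j}(2\gamma)^{-N}.
\]
At most $2(D-1)^i$ vertices lie at distance $i$ from a given vertex. So each choice
of distances is realized by at most $2^N(D-1)^{(\nu+5\gamma)j}$ sequences. Multiply
the two bounds, and use $\gamma^{-N}\le\gamma^{-2\gamma j}$.
\end{proof}

\end{document}
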